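# A short proof that the low-temperature Kawasaki droplet moves as a Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gois and Landim showed that a square droplet of the two-dimensional Ising lattice gas, under Kawasaki dynamics, moves as a Brownian motion as the temperature vanishes. We give a short self-contained proof. Each relevant configuration determines a rectangle, and up to translation only boundedly many moves change that rectangle. Time reversal then bounds the displacement during an excursion between two squares, and Lindeberg's argument finishes the proof. We also show that a volume condition, assumed in the original proof but omitted from its statements, is necessary and sufficient.

## 1. Setting and results

Let $L>2n$, $N=2L+1$ and $q=e^{-\beta}$. A *configuration* is a set $\eta$ of $n^2$ sites (particles) of the torus $(\mathbb Z/N\mathbb Z)^2$. Its energy, normalised to vanish on squares, is
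$$H(\eta)=2n(n-1)-\#\{\text{nearest-neighbour pairs in }\eta\}.$$
A *move* takes one particle to a vacant neighbouring site. The Kawasaki dynamics $(\eta_t)$ makes the move $\eta\to\xi$ at rate $q^{[H(\xi)-H(\eta)]_+}$. It is reversible, with weights and conductances
$$\pi(\eta)=q^{H(\eta)},\qquad \kappa(\eta,\xi)=q^{\max\{H(\eta),H(\xi)\}}.$$

Let $\Gamma$ be the set of *squares*, that is, translates of $Q=\{0,\dots,n-1\}^2$. The process starts at a square. It leaves a square at rate
$$\lambda=8q^2+4(n-2)q^3,$$
makes an *excursion*, and returns to $\Gamma$ displaced by a vector $J'\in\{-L,\dots,L\}^2$.

Deleting the time spent outside $\Gamma$ gives the trace process. Its displacement $X_t$, lifted to $\mathbb Z^2$, is a compound Poisson process with rate $\lambda$ and jumps distributed as $J'$. As in [GL, (1.2)], define $\theta$ by
$$1/\theta=\lambda\,\mathbb E|J'|^2 .$$

Call a path of moves *low* if $H\le2$ along it. Let $\Xi$ be the set of configurations joined to $Q$ by a low path; this is $\Xi_\star$ in [GL]. Let $G_t$ be the displacement of the centre of mass of the largest cluster of $\eta_t$, with any convention outside $\Xi$. We lift $G$ to $\mathbb R^2$ by taking the shortest representative of each jump.

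Throughout, $c,C$ are positive absolute constants.

**Theorem 1.** For all $T>0$,
$$\mathbb P(\eta_s\notin\Xi\text{ for some }s\le T)\le CT(n^8+L^2)q^3 .$$

Now let $n\ge6$, $L$ and $\ell$ depend on $\beta\to\infty$, with $1\ll\ell\le L$. Put
$$\mathbf e=Lq^{1/2}+\big(n^{11}q+n^8Lq^{1/2}\big)^{1/2}.$$
The hypotheses of [GL, Theorem 1.1] are
$$\ell L\,\theta q^2\,\mathbf e\to0, \tag{A}$$
$$\ell(\ell+n)\,\theta q^2e^{-\delta\ell/n}\to0\quad\text{for every }\delta>0. \tag{B}$$
Let $W$ be planar Brownian motion with covariance $\frac t2 I$.

**Theorem 2.** Under (A) and (B), the following are equivalent:

1. $L^2q\to0$.
2. $(X_{t\ell^2\theta}/\ell)_{t\ge0}$ converges in law to $W$ in the Skorohod topology.
3. $(G_{t\ell^2\theta}/\ell)_{t\ge0}$ converges in law to $W$ in the Skorohod topology.

When they hold, the fraction of $[0,t\ell^2\theta]$ spent outside $\Gamma$ tends to $0$ in probability.

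Reducing modulo $N/\ell$ gives Brownian motion on the torus $[-1,1)^2$ if $\ell=L$, and on $\mathbb R^2$ if $\ell\ll L$.

### Previous work and what is new

Beltrán and Landim [BL] described the energy landscape and the tunnelling between squares for fixed $n,L$. The Brownian limit is due to Gois and Landim [GL], and I know of no other proof. The later work of Kim [K] concerns strips on a fixed lattice. The proof in [GL] imports the analysis of [BL], approximates all jump rates of an intermediate trace process, and estimates hitting probabilities for several auxiliary chains.

The main contribution here is a simpler proof, in Sections 2–5. It uses no result of [GL] or [BL] and computes no effective jump rate. The statements compare as follows.

- Theorem 1 with $T=t\ell^2\theta$ gives [GL, Theorem 1.2].
- Theorem 2 gives [GL, Theorems 1.1 and 1.3], which are proved there for sufficiently large $n$. The additional hypotheses of their Theorem 1.3 are not needed.
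- Condition 1 is assumed in [GL, Proposition 5.2], on which both of those theorems rest, but it is missing from their printed statements. The Appendix shows that both are false without it. Since Theorem 2 is an equivalence, it covers every case in which they are true.

Several ideas are borrowed. The picture of rectangles with bars sliding along their sides comes from [BHN, BL, GL]. The comparison with equilibrium in Section 3 is from [GL, Section 7]. The forward–backward martingale decomposition is due to Lyons and Zheng [LZ]; see also [NPSS].

### Standard facts

Consider a finite irreducible chain, reversible for weights $\pi$, and a state $o$ with $\pi(o)=1$ and exit rate $\lambda$. The first two facts are in [LPW, Section 1.5 and Chapter 9], applied to the jump chain.

**(F1)** An excursion from $o$ spends mean time $\pi(\xi)/\lambda$ at each $\xi\ne o$.

**(F2)** From any state, the mean time spent at $\xi$ before hitting $o$ is at most $\pi(\xi)$ times the effective resistance between $\xi$ and $o$. This resistance is at most the sum of the inverse conductances along any path joining them.

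**(F3)** Lévy processes converge in the Skorohod topology if their laws at time $1$ converge [JS, Corollary VII.3.6].

## 2. The landscape

Assume $n\ge6$. A *line* is a row or a column. A *run* is a maximal set of consecutive particles in a line. No configuration in this section fills a whole line of the torus. A run of $k$ particles therefore contains $k-1$ neighbouring pairs, and
$$H(\eta)=\#\{\text{runs of }\eta\}-2n. \tag{1}$$

A rectangle is *small* if its dimensions are $n,n$ or $n+1,n-1$, in either order. It is *large* if it is a small rectangle with one row or column added. Small rectangles have $2n$ lines and large ones have $2n+1$. The *sides* of a rectangle are its four extreme lines, and the rest is its *interior*.

We attach a set of configurations, called a *cell*, to each such rectangle.

For small $R$, the cell $\mathcal A(R)$ consists of all configurations with at most one particle outside $R$. There is no restriction on the energy. Such a configuration has at most one vacancy in $R$, and none if $R$ is not a square.

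For large $R$, the cell $\mathcal B(R)$ consists of the configurations $\eta\subset R$ that have $H(\eta)\le2$, have at least two particles on each side, and are of one of two types.

- *Full:* the interior of $R$ is occupied.
- *Dented:* after a lattice symmetry, $R=[0,w]\times[0,h]$, the only vacant interior site is $(j,1)$, the site $(0,1)$ is occupied, and $(0,0),\dots,(j,0)$ are vacant.

Here is the lower left corner of a dented configuration with $j=3$.

```
row 2   # # # # # # #
row 1   # # # . # # #
row 0   . . . . . # #
```

In either kind of cell, the lines of $R$ are exactly the lines containing at least two particles. Hence the cells are disjoint.

**Lemma 3 (sliding).** Let $R$ be small. Suppose that $\eta\in\mathcal A(R)$ has an outer particle adjacent to $R$, and that its vacancy in $R$, if any, is a corner. Then a low path of length at most $Cn^2$ joins $\eta$ to $\Gamma$. Moreover $\Gamma\subset\Xi$, so $\Xi$ is invariant under translations and lattice symmetries.

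*Proof.* By (1), $H\le2$ wherever the outer particle is placed. If $R$ is a square, walk this particle round to the vacant corner.

Otherwise take $R=[0,n]\times[0,n-2]$ and walk the particle to $(n-1,n-1)$. Repeat the following $n-1$ times: shift the particles of column $n$ up by one, topmost first; then shift those of row $n-1$ left by one, leftmost first. This ends at $Q$. The shifts stay inside $[0,n]\times[0,n-1]$, and only the line being shifted can have a second run. So the path is low.

The mirror image of this path ends at $Q+(1,0)$. By symmetry, any two neighbouring squares are joined by a low path. ∎

A *gate* is a move from some $\eta\in\mathcal A(R)$ to some $\xi\notin\mathcal A(R)$ with $H(\xi)\le2$.

**Lemma 4 (leaving $\mathcal A$).** Each small $R$ has at most $C$ gates. For each of them, $H(\eta)\le H(\xi)=2$ and $\xi\in\mathcal B(R^+)$, where $R^+$ is $R$ with one line added. Both $\eta$ and $\xi$ are joined to $\Gamma$ by low paths of length at most $Cn^2$.

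*Proof.* The configuration $\eta$ has a particle $z\notin R$, and the move takes a second particle out of $R$. Choose coordinates so that $R=[0,w]\times[1,h]$ and the move is from $x=(i,1)$ to $y=(i,0)$.

Each of the $2n$ lines of $R$ carries a run of $\xi$ that meets $R$. The two runs through $y$ miss $R$. By (1), $H(\xi)=2$ and there are no other runs. This has two consequences.

First, each run through $z$ contains $y$ or meets $R$. The two runs cannot both contain $y$, and they cannot both meet $R$. If the vertical one contained $y$, the row of $z$ would miss $R$. Hence $z=(i\pm1,0)$, and $z$ lies directly below a particle of $\xi\cap R$.

Second, $\xi\cap R$ is an interval in every line of $R$. There are at most two vacancies in $R$, one of which is $x$. So either all of them are corners, or they are a corner and one of its neighbours. Together, these two facts leave at most $C$ gates.

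Put $R^+=[0,w]\times[0,h]$. Each of its sides contains at least two particles of $\xi$. If $\xi$ is not full then, up to reflection, the vacancies in $R$ are $(0,1)$ and $(1,1)$. This forces $y=(1,0)$ and $z=(2,0)$. Exchanging the coordinates shows that $\xi$ is dented with $j=1$. Thus $\xi\in\mathcal B(R^+)$.

The moving particle has at least one neighbour at $x$ and exactly one at $y$, so $H(\eta)\le H(\xi)$. If $\eta$ has a vacancy in $R$ that is not a corner, fill it from the adjacent corner $x$. Now apply Lemma 3. ∎

For a subset of a large rectangle $R$, a *gap* is a vacant stretch in $R$ between two consecutive runs of a line. If a configuration $\eta\subset R$ meets every line of $R$, then (1) becomes
$$H(\eta)=1+\#\{\text{gaps}\}. \tag{2}$$
We also use the following observation.

$(\ast)$ *If a move from $\eta\subset R$ does not raise the energy, then either the moving particle has at most one neighbour, or it fills a gap of length one.*

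Indeed, if the particle has at least two neighbours, its target must have at least three occupied neighbours, counting the particle itself. Two of these are opposite each other.

**Lemma 5 (leaving $\mathcal B$).** Let $\eta\in\mathcal B(R)$, and let $\eta\to\xi$ be a move with $H(\xi)\le2$. Then $\xi\in\mathcal B(R)$, or $\xi\in\mathcal A(R')$ for some small $R'$.

*Proof.* The set $\xi\cap R$ still meets all $2n+1$ lines of $R$. A particle leaving $R$ would create two further runs, giving $H(\xi)\ge3$. So $\xi\subset R$, and by (2) each of $\eta,\xi$ has at most one gap. We claim that $\xi$ is full or dented.

*Suppose that $\eta$ is full and $\xi$ is not.* An interior particle has moved to a side, say from $(1,k)$ to $(0,k)$. Row $k$ now has a gap, so column $1$ has none. Up to reflection, this forces $k=1$ and $(1,0)$ vacant. Row $0$ has at least two particles and no gap, so $(0,0)$ is vacant too. Thus $\xi$ is dented with $j=1$.

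*Suppose that $\eta$ is dented.* Row $0$ has at least two particles, so $j\le w-2$. Hence $(j,1)$ is the unique gap, and $H(\eta)=2$. Every line of $R$ other than row $1$ is a single run of length at least two.

It follows that $(0,2)$ is occupied. So is $(j+2,1)$: either it is interior, or $j+2=w$ and the run in column $w$ starts at $(w,0)$.

Every particle therefore has at least two neighbours, except $(0,1)$ when $j=1$. That particle has one neighbour, and it would have none at $(0,0)$ or $(-1,1)$. By $(\ast)$, the move ends at $(j,1)$, where the moving particle will have two neighbours. There are three candidates.

- The particle at $(j,2)$ has three neighbours, so its move would raise the energy.
- If $(j-1,1)$ moves, then $\xi$ is dented with parameter $j-1$, or full if $j=1$.
- The particle at $(j+1,1)$ has neighbours $(j+2,1)$ and $(j+1,2)$. It can move only if $(j+1,0)$ is vacant, and then $\xi$ is dented with parameter $j+1$.

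This proves the claim. If every side still has two particles, then $\xi\in\mathcal B(R)$. Otherwise delete a side containing just one particle. The remaining rectangle $R'$ has dimensions $n+k,n-k$ and contains $n^2-1$ particles. Hence $|k|\le1$ and $\xi\in\mathcal A(R')$. ∎

By induction along low paths, **the cells cover $\Xi$, and a move within $\Xi$ changes the cell only if it is a gate or the reverse of a gate.**

A *shape* is a configuration modulo translations. Write $\mathcal A$ and $\mathcal B$ for the unions of the cells of each kind.

**Lemma 6 (counting).**

(a) $\mathcal A$ contains at most $Cn^2L^2$ shapes. All except the square have $H\ge1$. At most $Cn^3$ have $H=1$, and at most $C(n^3+L^2)$ have $H=2$.

(b) $\mathcal B\cap\Xi$ consists of at most $Cn^7$ shapes with $H=1$ and at most $Cn^8$ with $H=2$.

(c) If $nq\le1$ and $\eta\in\Xi\setminus\Gamma$, the moves from $\eta$ that leave $\Xi$ have total conductance at most $Cq^3$.

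*Proof.* (a) A shape is determined by the dimensions of $R$, the vacancy and the outer particle. An outer particle adds at least one run to the $2n$ or more that meet $R$. It is adjacent to $R$ in at most $Cn^3$ shapes. Otherwise it adds two runs, and then $H=2$ requires that the vacancy, if any, be a corner.

(b) Call a subset of a large rectangle *plain* if it contains the interior and meets each side in an interval. A plain set is determined by its occupied corners and by the position and length of the non-corner part of each interval. Its cardinality determines one length from the other data. So there are at most $Cn^7$ plain sets of a given cardinality.

Let $\eta\in\mathcal B\cap\Xi$. If $H(\eta)=1$, there is no gap and $\eta$ is plain. If $\eta$ is dented, filling $(j,1)$ makes it plain.

In the remaining case $\eta$ is full and $H(\eta)=2$, so its gap lies in a side. Since $\eta\in\Xi$, some move from $\eta$ does not raise the energy. By $(\ast)$, that side has a run or a gap of length one. Deleting the run or filling the gap gives a plain set. In both cases with $H=2$, the altered site has at most $Cn$ possible positions. This proves (b).

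(c) There are at most $2n+2$ runs, hence at most $4n+4$ moves. At least $2n$ lines contain two or more particles. So all but $C$ runs have length at least two and are alone in their line.

By the descriptions above, $\eta$ is a union of boundedly many rectangles. So all but $C$ lines have the same occupation pattern as both adjacent parallel lines. It follows that all but $C$ moves break three pairs and create none. These moves have conductance at most $q^4$. Any other move leaving $\Xi$ has conductance at most $q^3$. ∎

## 3. Proof of Theorem 1

If $nq>1$, the probability of any move before time $T$ is at most $\lambda T\le12nq^3T$, which suffices. So assume $nq\le1$.

By translation invariance we may start from the uniform law on $\Gamma$. This law is bounded by the invariant measure $N^{-2}\pi$, and hence so is the law at every later time. The expected number of moves out of $\Xi$ before time $T$ is therefore at most
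$$TN^{-2}\sum_{\eta\in\Xi,\ \xi\notin\Xi}\kappa(\eta,\xi)\le CT(n^8+L^2)q^3 .$$
Here the squares contribute $4(n-2)q^3T$, and Lemma 6 bounds the rest.

For completeness, the same argument covers $n\le5$. We may suppose $N>25$, since otherwise there are boundedly many configurations. A cluster of $k$ particles then has at least $2\sqrt k$ runs. By (1), a configuration with $H\le2$ has at most two clusters. So there are at most $CL^2$ such shapes, each with at most $C$ moves, and each exit has conductance at most $q^3$. ∎

## 4. One excursion

The *reduced chain* lives on $\Xi\cup\mathcal A$. It makes the moves within $\Xi$ and the moves within each cell $\mathcal A(R)$, at their original rates. All other moves are suppressed. No move from a square is suppressed.

Each $\mathcal A(R)$ is connected and meets $\Xi$, so the reduced chain is irreducible. Translations act freely on its states, since each state determines a rectangle. Its shape is therefore a reversible chain with weights $\pi$, in which $\Gamma$ is a single state $o$.

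Let $Y_t\in\mathbb R^2$ be the accumulated displacement of the centre of the rectangle of the current cell. It changes only when a gate is crossed, in either direction, and then by a vector of length $1/2$.

Parametrise an excursion of the reduced chain by $[0,\tau]$, from its departure from $\Gamma$ to its return. Set
$$J=Y_\tau,\qquad D=\sup_{t\le\tau}|Y_t|.$$
No square is an end of a gate, so $Y$ does not jump at $0$ or at $\tau$. The law of $J$ is invariant under the symmetries of $\mathbb Z^2$ that fix the origin.

**Proposition 7.** We have $\mathbb E|J|^2\le C$, and $\mathbb P(D>u)\le Ce^{-cu/n}$ for all $u\ge0$.

*Proof.* Let $b(\eta)$ be the sum, over the moves from $\eta$, of the rate times the increment of $Y$. Define $g(\eta)$ in the same way, using the squared length of the increment. Then
$$M_t=Y_t-\int_0^t b(\eta_s)\,ds\qquad\text{and}\qquad |M_t|^2-\int_0^t g(\eta_s)\,ds$$
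are martingales.

*Bounds on $M$.* By Lemma 4,
$$\sum_{\text{shapes }\xi}\pi(\xi)g(\xi)\le Cq^2 ,$$
and every shape with $g\ne0$ is within resistance $Cn^2q^{-2}$ of $o$. Since $\lambda\ge8q^2$, (F1) and (F2) give
$$\mathbb E|M_\tau|^2\le C,\qquad \max_\eta\mathbb E_\eta|M_\tau|^2\le Cn^2 . \tag{3}$$
In the second bound the chain starts at $\eta$, and $\tau$ is the hitting time of $\Gamma$.

By Doob's inequality there is a constant $C_1$ such that, from any state, $|M|$ reaches $C_1n$ by time $\tau$ with probability at most $1/2$. The jumps of $M$ have length $1/2$. The strong Markov property therefore gives
$$\mathbb P\Big(\sup_{t\le\tau}|M_t|>k(C_1n+1)\Big)\le2^{-k},\qquad k=1,2,\dots \tag{4}$$

*Time reversal.* An excursion follows the sequence $\gamma_0,\dots,\gamma_r$ with probability
$$\prod_{i<r}\frac{\kappa(\gamma_i,\gamma_{i+1})}{\kappa(\gamma_i)},$$
where $\kappa(\eta)$ is the total conductance of the allowed moves from $\eta$. Both ends are squares, so $\kappa(\gamma_0)=\kappa(\gamma_r)$, and the reversed sequence has the same probability. Given the sequence, the holding times are independent, with laws depending only on the shapes. So the reversed excursion has, up to translation, the same law as the original one.

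Let $\widehat M$ be the process $M$ computed from the reversed excursion. It has the same law as $M$. Except at jump times of $Y$,
$$\widehat M_{\tau-t}=Y_t-Y_\tau-\int_t^\tau b(\eta_s)\,ds .$$
The drift terms now cancel:
$$2Y_t=M_t+\widehat M_{\tau-t}-\widehat M_\tau .$$
Thus $2J=M_\tau-\widehat M_\tau$ and $D\le\sup|M|+\sup|\widehat M|$. Apply (3) and (4). ∎

## 5. Proof of Theorem 2

### Condition 1 implies conditions 2 and 3

Take $\beta$ so large that $L^2q\le1$. Then $nq\le1$ and $8q^2\le\lambda\le12q^2$. Put $m=\lambda\theta$. Then (A) and (B) hold with $m$ in place of $\theta q^2$, and $m\,\mathbb E|J'|^2=1$.

**Step 1: coupling.** Couple an excursion of the true chain with one of the reduced chain, so that they agree until the true chain makes a suppressed move. Let $p$ be the probability that this happens. By (F1), $\lambda p$ is at most the total conductance of the suppressed moves, counted modulo translations.

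By Lemma 6, moves from $\mathcal B\cap\Xi$ contribute at most $Cn^8q^3$.

A suppressed move from $\mathcal A(R)$ takes a second particle out of $R$ and is not a gate, so it ends at energy at least $3$. There are at most $Cn^3$ choices for the vacancy and the move. The first outer particle has at most $Cn$ positions within distance $2$ of $R$. In its other positions both outer particles end up isolated, so the energy is at least $4$ by (1). Therefore
$$p\le Cq^{-2}\big(n^8q^3+n^4q^3+n^3L^2q^4\big)\le Cn^8q .$$
Since $p\le1$ and $Lq^{1/2}\le1$,
$$Lp\le L\sqrt p\le Cn^4Lq^{1/2}\le Cn^4(Lq^{1/2})^{1/2}\le C\mathbf e .$$
By (A),
$$mL^2p\to0. \tag{5}$$

**Step 2: the variance and Lindeberg's condition.** We always have $|J'|^2\le2L^2$. When the coupling succeeds, $J'$ is the reduction of $J$ modulo $N$. In that case $|J'|\le|J|$, and $J'=J$ if $|J|\le L$. Hence
$$m\,\mathbb E\big[|J|^2;|J|\le L\big]-mL^2p\ \le\ 1\ \le\ m\,\mathbb E|J|^2+2mL^2p . \tag{6}$$

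The right inequality, together with (5) and Proposition 7, gives $m\ge c$ for large $\beta$. Then (A) and (B) give
$$\mathbf e\to0,\qquad n/\ell\to0. \tag{7}$$
By Proposition 7 and (B), for every $\delta\in(0,1)$,
$$m\,\mathbb E[D^2;D>\delta\ell]\le Cm(\ell+n)^2e^{-c\delta\ell/n}\to0. \tag{8}$$
Since $|J|\le D$ and $\ell\le L$, (6) and (8) yield
$$m\,\mathbb E|J|^2\to1. \tag{9}$$

**Step 3: the trace.** Let $\widetilde X$ be the compound Poisson process with rate $\lambda$ and jumps distributed as $J$. The characteristic function of $\widetilde X_{\ell^2\theta}/\ell$ is $e^{-\psi(u)}$, where
$$\psi(u)=m\ell^2\,\mathbb E\big[1-\cos(u\cdot J/\ell)\big].$$
By symmetry, $\mathbb E(u\cdot J)^2=\frac12|u|^2\,\mathbb E|J|^2$. Using $|1-\cos s-s^2/2|\le\min(s^2,s^4)$, we get
$$\Big|\psi(u)-\tfrac14|u|^2m\,\mathbb E|J|^2\Big|\le\delta^2|u|^4m\,\mathbb E|J|^2+|u|^2m\,\mathbb E[D^2;D>\delta\ell].$$
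So $\psi(u)\to|u|^2/4$ by (8) and (9). By (F3), $\widetilde X_{t\ell^2\theta}/\ell$ converges to $W$.

Build the true and reduced chains from the same waiting times in $\Gamma$ and from independent coupled pairs of excursions. Fix $t>0$ and $\delta\in(0,1)$, and put $T=t\ell^2\theta$. Consider the excursions that begin before the time spent in $\Gamma$ reaches $T$. Their number is Poisson with mean $tm\ell^2$, independently of the excursions themselves.

The probability that one of them is not successfully coupled, or has $D>\delta\ell$, is at most
$$tm\ell^2\big(p+\mathbb P(D>\delta\ell)\big).$$
This tends to $0$ by (5) and (8). On the complementary event, $X=\widetilde X$ on $[0,T]$. This proves condition 2.

**Step 4: the centre of mass.** By (F1) and Lemma 6, the reduced excursions just considered have mean total duration
$$T\sum_{\text{shapes }\xi\ne o}\pi(\xi)\le CT\big(n^7q+(n^8+L^2)q^2+n^2L^2q^3\big)\le CTn^7q .$$
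This is $o(T)$, because $n^7q\le\mathbf e^2\to0$.

Let $A_s\le s$ be the time spent in $\Gamma$ up to time $s$. With probability tending to $1$, the two chains agree on $[0,T]$ and, for all $s\le T$,
$$s-A_s\le\delta T,\qquad |Y_s-X_{A_s}|\le2\delta\ell .$$
The first inequality proves the last assertion of the theorem. Since $\delta$ is arbitrary and the rescaled $X$ has a continuous limit, the two inequalities give
$$\sup_{s\le T}|Y_s-X_s|/\ell\to0\quad\text{in probability}.$$

By Theorem 1, the process leaves $\Xi$ before time $T$ with probability at most
$$Ctm\ell^2(n^8+L^2)q\le Ct\,(m\ell L\,\mathbf e)\,\mathbf e\to0 .$$
In $\Xi$, at most one particle lies outside the rectangle of the cell, so the largest cluster lies within distance $1$ of that rectangle. Its centre of mass is thus within $Cn=o(\ell)$ of the centre of the rectangle. Hence $|G_s-Y_s|\le Cn$ until the process leaves $\Xi$. This proves condition 3.

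### Each of conditions 2 and 3 implies condition 1

With probability $e^{-\lambda\ell^2\theta}$ no move occurs before time $\ell^2\theta$, and then $X_{\ell^2\theta}=G_{\ell^2\theta}=0$. So convergence to any nondegenerate Brownian motion, on the plane or the torus, forces $\lambda\ell^2\theta\to\infty$.

We have $\lambda\le8q^2(1+nq)\le8q^2(1+\mathbf e)$. Hence $\ell L\theta q^2(1+\mathbf e)\to\infty$. Dividing (A) by this quantity gives $\mathbf e/(1+\mathbf e)\to0$. Therefore $L^2q\le\mathbf e^2\to0$. ∎

## Appendix. Condition 1 cannot be omitted

This appendix is not used above. Besides (A) and (B), [GL, Theorem 1.3] assumes
$$\ell^2\theta q^3(n^8+L^2)\to0,\qquad (n^7+L)q\to0 . \tag{10}$$

Fix any $n\ge6$, and take $L=\lfloor e^\beta/\beta\rfloor$ and $\ell=\lfloor\beta\rfloor$. Constants may now depend on $n$. With $K=n^2-1$, we show that
$$\theta q^2\le C\beta^{2K}L^{-2}. \tag{11}$$
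Since $\mathbf e\le CLq^{1/4}$, this gives (A), (B) and (10). It also gives $\lambda\ell^2\theta\to0$. So all the printed hypotheses hold, yet the process does not move on the time scale $\ell^2\theta$. The bound (11) comes from paths along which the droplet evaporates.

Let $\omega=e^{2\pi i/N}$ and $F(\eta)=\mathbb E_\eta[\omega^{x_1}]$, where $Q+x$ is the first square visited. Then $F(Q)=1$, $F(\eta+x)=\omega^{x_1}F(\eta)$, and $F$ is harmonic off $\Gamma$. Translation invariance and summation by parts give
$$\mathcal D:=\sum_{\eta\ni0}\sum_\xi\kappa(\eta,\xi)|F(\xi)-F(\eta)|^2=2n^2\lambda\,\mathbb E\Big[1-\cos\frac{2\pi J'_1}{N}\Big]\le\frac C{L^2\theta}.$$

For $1\le k\le n^2$, let $\Lambda_k=[n,\ n+(n^2+1-k)\lfloor L/n^2\rfloor]^2$. Choose independent uniform sites $z_k\in\Lambda_k\setminus\Lambda_{k+1}$ for $1\le k\le K$. Starting from $\zeta_0=Q$, obtain $\zeta_k$ by moving the lexicographically largest particle remaining in $Q$ to $z_k$.

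This particle can travel right to column $n$, up to $(n,n)$, and then anywhere in $\Lambda_k$, without obstruction. All the resulting configurations contain $0$ and have $H\le2k$.

Effective resistances in a square grid of side $O(L)$ are $O(\log L)$ [LPW, Chapter 9]. So $|F(\zeta_k)-F(\zeta_{k-1})|^2$ is at most $C\beta$ times the sum of the squared increments of $F$ over these moves. Different values of $(z_1,\dots,z_{k-1})$ use disjoint sets of moves, and each value has probability at most $CL^{-2(k-1)}$. Thus
$$\mathbb E|F(\zeta_k)-F(\zeta_{k-1})|^2\le C\beta\,q^{-2k}L^{-2(k-1)}\mathcal D .$$

Next, $|F(\zeta_K)|\le CL\,|F(\zeta_K+(1,0))-F(\zeta_K)|$. Carry out this translation in $n^2$ moves, rightmost particle first. Each move starts from a configuration containing $0$ and arises from at most $C$ values of $\zeta_K$. Every configuration has $H\le2n(n-1)\le2K$. Hence
$$\mathbb E|F(\zeta_K)|^2\le Cq^{-2K}L^{-2(K-1)}\mathcal D .$$

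Since $F(\zeta_0)=1$ and $qL\ge c/\beta$, the triangle inequality gives $1\le C\beta^{2K}q^{-2}\mathcal D$. This proves (11). ∎
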